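\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\delt}{\partial_t}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\CC}{\mathcal C}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sH}{\mathsf H}
\newcommand{\sN}{\mathsf N}
\newcommand{\sR}{\mathsf R}
\newcommand{\sY}{\mathsf Y}
\newcommand{\sZ}{\mathsf Z}

\begin{document}

\title[Partial regularity for two-phase flows with unmatched densities]
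{Partial regularity up to the boundary for a Navier--Stokes--Cahn--Hilliard model with unmatched densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Abels--Garcke--Gr\"un model for two incompressible fluids of different densities in a bounded three-dimensional domain, with Flory--Huggins potential and constant mobility. Global weak solutions exist, and their phase-field is known to regularize. For large data, however, the velocity has been known to be regular only for short or for large times. We construct global weak solutions that satisfy a local energy inequality, and we prove that their velocity is H\"older continuous, up to the no-slip boundary, outside a closed set of vanishing one-dimensional parabolic Hausdorff measure. We also show that every weak solution whose velocity stays bounded in $L^3$ is strong. The ratios of the densities and of the viscosities are arbitrary, and no separation from the pure phases is assumed. The proofs combine the regularity theory for the Cahn--Hilliard equation with a Leray drift with decay estimates for a Stokes system with variable density and viscosity.
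\end{abstract}

\maketitle

\section{Introduction}

Diffuse interface models describe the flow of two macroscopically immiscible fluids by an order parameter that varies continuously across a thin transition layer. They remain meaningful when droplets merge or pinch off. The classical example is Model~H \cite{HH}, which couples the Navier--Stokes equations to a convective Cahn--Hilliard equation. It assumes that both fluids have the same density, which is rarely the case in applications.

Abels, Garcke and Gr\"un \cite{AGGr} removed this restriction in a thermodynamically consistent way, while keeping the velocity divergence-free. For constant mobility, their model reads
\begin{subequations}\label{AGG}
\begin{align}
&\delt(\rho v)+\Div\big(v\otimes(\rho v+J)\big)-\Div(2\nu Dv)+\nabla p=\mu\nabla\phi &&\text{in }Q,\label{AGG:1}\\
&\Div v=0&&\text{in }Q,\\
&\delt\phi+v\cdot\nabla\phi=\Delta\mu&&\text{in }Q,\label{AGG:3}\\
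&\mu=-\Delta\phi+\Psi'(\phi)&&\text{in }Q,\\
&v=0,\quad\partial_n\phi=\partial_n\mu=0&&\text{on }\partial\Om\times(0,T),\\
&v|_{t=0}=v_0,\quad\phi|_{t=0}=\phi_0&&\text{in }\Om.
\end{align}
\end{subequations}
Here $Q=\Om\times(0,T)$, where $\Om\subset\R^3$ is a bounded domain with outer normal $n$ and $T>0$ is arbitrary. The unknowns are the volume-averaged velocity $v$, the pressure $p$, the difference $\phi\in[-1,1]$ of the volume fractions, and the chemical potential $\mu$. We write $Dv$ for the symmetric gradient and use the convention $\Div(v\otimes b)=b\cdot\nabla v+v\Div b$. The viscosity $\nu=\nu(\phi)$ is a positive function of the phase-field. The density and the diffusive mass flux are
\begin{equation}\label{rhoJ}
\rho=\rho(\phi)=\rho_1\frac{1+\phi}{2}+\rho_2\frac{1-\phi}{2},\qquad J=-\frac{\rho_1-\rho_2}{2}\nabla\mu,
\end{equation}
where $\rho_1,\rho_2>0$ are the densities of the pure fluids. Finally, $\Psi$ is the \emph{Flory--Huggins potential}
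\[
\Psi(s)=\frac\Theta2\big[(1+s)\ln(1+s)+(1-s)\ln(1-s)\big]-\frac{\Theta_c}{2}s^2,\qquad \Theta,\Theta_c>0.
\]

Equation \eqref{AGG:3} implies the \emph{mass balance}
\begin{equation}\label{mass}
\delt\rho+\Div(\rho v+J)=0 .
\end{equation}
The total energy is
\[
E(v,\phi)=\int_\Om\frac12\rho(\phi)|v|^2+E_{\rm free}(\phi),\qquad
E_{\rm free}(\phi)=\int_\Om\frac12|\nabla\phi|^2+\Psi(\phi),
\]
and along smooth solutions it decreases at the rate $\int_\Om2\nu|Dv|^2+|\nabla\mu|^2$.

\medskip\noindent\textbf{State of the art.}
For Model~H with a singular potential, we refer to \cite{Abels,GMT}. Global weak solutions of \eqref{AGG} were constructed by Abels, Depner and Garcke \cite{ADG}, and local strong solutions in three dimensions by Giorgini \cite{Gio}. The work closest to ours is that of Abels, Garcke and Giorgini \cite{AGGi}. They proved that the Cahn--Hilliard equation regularizes even if the drift lies only in the Leray class. Consequently, the phase-field of any weak solution is a strong solution for $t>0$. They also showed that the velocity becomes strong after a large time. Garcke, Lv and Wu \cite{GLW} obtained global strong solutions near local minimizers of the energy. They further proved the energy equality under extra hypotheses on $v$, $\nabla v$ and $\delt v$, which they use to reconstruct the pressure. For matched densities, a regularity criterion of Beale--Kato--Majda type is given in \cite{GPGP}.

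Much more is known for a single homogeneous fluid. Following Scheffer \cite{Sch}, Caffarelli, Kohn and Nirenberg \cite{CKN} proved that the singular set of a suitable weak solution has vanishing one-dimensional parabolic measure; see also \cite{Lin,LaSe}. This was extended to flat boundaries in \cite{Ser02} and to curved ones in \cite{SSS}. Escauriaza, Seregin and \v Sver\'ak \cite{ESS} showed that solutions in $L^\infty(0,T;L^3)$ are regular, and the boundary versions are due to \cite{Ser05,MS}. Interior partial regularity is also known for some liquid crystal flows with constant density \cite{LL,DHW}. We are not aware of a published counterpart of these theorems for System~\eqref{AGG}.

\medskip\noindent\textbf{Goals and novelties.}
We determine how large the singular set of the velocity can be, for arbitrary data of finite energy and arbitrary densities and viscosities.
\begin{enumerate}[label=\textbf{(\Roman*)},leftmargin=*]
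\item \textbf{Pressure and suitable weak solutions.} Theorem~\ref{T:pressure} shows that \emph{every} weak solution has a pressure, and that $\delt v$, $\nabla^2v$ and $\nabla p$ belong to $L^{5/4}$ for positive times. Theorem~\ref{T:exist} provides global weak solutions that satisfy a local energy inequality up to the boundary.
\item \textbf{Partial regularity.} By Theorem~\ref{T:CKN}, the singular set of such a solution in $\Ob\times(0,T]$ has vanishing one-dimensional parabolic measure. The solution is strong outside a closed set of times of vanishing $\frac12$-dimensional measure.
\item \textbf{The endpoint regularity criterion.} Theorem~\ref{T:ESS} shows that a point near which $v$ is bounded in $L^3$ is regular. Theorem~\ref{T:LPS} gives the Ladyzhenskaya--Prodi--Serrin criterion, including its endpoint, for every weak solution.
\end{enumerate}

Unmatched densities cause two difficulties. First, $\rho v$ is not divergence-free. The Poisson equation for $p$ therefore contains $\delt v$, and the usual splitting of $p$ into a singular integral and a harmonic function is lost. Second, the flux $J$ acts as a drift and scales like a velocity. The energy only gives $J\in L^2(Q)$, which is far from the critical line $\frac3s+\frac2l=1$ for the spaces $L^l_tL^s_x$. The estimates of \cite{AGGi} bring $J$ to the subcritical side, but only for $l<4$. We can then control $J\cdot\nabla v$ with a gain in scaling only for time exponents below $\frac43$, so the customary pressure class $L^{3/2}$ does not fit. We run the whole iteration on the $L^{5/4}$-norms of $\delt v$, $\nabla^2v$ and $\nabla p$ instead. At this level, the oscillation of $\rho$ and $\nu$ and the curvature of the wall are small perturbations.

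The proofs rely on two auxiliary results for the Stokes system with variable density and viscosity, both established in Section~\ref{S:Stokes}.
\begin{enumerate}[label=\textbf{(\roman*)},leftmargin=*]
\item Lemma~\ref{L:decay} is a decay estimate that holds uniformly for all centers in $\Ob$. Its proof uses Seregin's splitting into a forced and a homogeneous Stokes flow; see \cite{Ser02,SSS,SeSh}.
\item Proposition~\ref{P:MR} gives maximal $L^q$-regularity. Such results are known for variable density \cite{LaSo,Dan} and for variable viscosity \cite{AT}. We derive the version we need from (i), estimating the pressure by duality as in \cite{Dan}.
\end{enumerate}

\section{Functional setting, preliminaries and assumptions}

\subsection{Notation and function spaces}
We write $L^2_\sigma$ and $H^1_{0,\sigma}$ for the closures of the solenoidal fields of class $C_c^\infty(\Om)$ in $L^2(\Om)$ and $H^1(\Om)$. The \emph{Leray class} is
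\[
\mathcal E=L^\infty(0,T;L^2_\sigma)\cap L^2(0,T;H^1_{0,\sigma})\hookrightarrow L^{10/3}(Q).
\]
For a cylinder $U\times I$, we set $L_{s,l}(U\times I)=L^l(I;L^s(U))$. The space $W^{2,1}_{s,l}$ consists of all $w$ with $w,\nabla w,\nabla^2w,\delt w\in L_{s,l}$, and $W^{2,1}_q=W^{2,1}_{q,q}$. We abbreviate $Q^\tau=\Om\times(\tau,T)$. For $z=(x,t)$ with $x\in\Ob$, let
\[
\Om_r(x)=\Om\cap B_r(x),\qquad Q_r(z)=\Om_r(x)\times(t-r^2,t).
\]
The symbol $\CC_a$ stands for one of the model cylinders $B_a\times(-a^2,0)$ and $B_a^+\times(-a^2,0)$, where $B_a^+=B_a(0)\cap\R^3_+$. In the second case, velocities are always assumed to vanish on $\{x_3=0\}$. We denote by $\mathcal P^1$ the one-dimensional Hausdorff measure for the metric $\max\{|x-x'|,|t-t'|^{1/2}\}$.

If $r$ is below a constant depending on $\Om$, then every $\Om_r(x)$ is star-shaped with respect to a ball of radius $r/4$. After scaling to $r=1$, the Sobolev, Poincar\'e and interpolation inequalities thus hold on these sets with uniform constants. The same is true of the embeddings
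\begin{equation}\label{emb}
W^{2,1}_{5/4}\hookrightarrow L_{5/4,\infty}\cap L_{15/2,5/4}\hookrightarrow L^2 .
\end{equation}

\subsection{Main assumptions}
Throughout the paper, we assume the following.
\begin{enumerate}[label=\textbf{(A\arabic*)},leftmargin=*]
\item $\Om\subset\R^3$ is a bounded domain of class $C^3$.
\item The function $\nu:[-1,1]\to(0,\infty)$ is Lipschitz continuous. We fix $\Lambda_0$ such that $\rho$ and $\nu$ take values in $[\Lambda_0^{-1},\Lambda_0]$.
\item $v_0\in L^2_\sigma$ and $\phi_0\in H^1(\Om)$, where $|\phi_0|\le1$ and the mean of $\phi_0$ lies in $(-1,1)$.
\end{enumerate}
Generic constants denoted by $C_0$ depend only on $\Lambda_0$ and on the exponents involved. Those denoted by $C$ may depend on further data.

\subsection{Known results}
The first tool concerns the convective Cahn--Hilliard equation.

\begin{lemma}[{\cite[Theorem~6]{Abels}, \cite[Theorems~2.1 and 2.4]{AGGi}}]\label{L:CH}
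Let $u\in\mathcal E$. The problem
\[
\delt\phi+u\cdot\nabla\phi=\Delta\mu,\quad \mu=-\Delta\phi+\Psi'(\phi),\quad
\partial_n\phi=\partial_n\mu=0,\quad\phi(0)=\phi_0
\]
has a unique weak solution with $|\phi|<1$ a.e.\ and
\begin{equation}\label{CH:weak}
\phi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap H^1(0,T;(H^1)'),\qquad\mu\in L^2(0,T;H^1).
\end{equation}
It satisfies $\phi\in C([0,T];H^1)$ and
\begin{equation}\label{CH:energy}
E_{\rm free}(\phi(t))+\int_{t'}^t\!\int_\Om|\nabla\mu|^2=E_{\rm free}(\phi(t'))+\int_{t'}^t\!\int_\Om\phi\,u\cdot\nabla\mu,\qquad0\le t'\le t\le T.
\end{equation}
For every $\tau\in(0,T)$, the equations hold a.e.\ in $Q^\tau$, and
\begin{equation}\label{CH:strong}
\phi\in L^\infty(\tau,T;W^{2,6})\cap H^1(\tau,T;H^1),\qquad\mu\in L^\infty(\tau,T;H^1)\cap L^2(\tau,T;H^3).
\end{equation}
The norms in \eqref{CH:weak} and \eqref{CH:strong} stay bounded when $u$ ranges over a bounded subset of $\mathcal E$.
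\end{lemma}

To obtain \eqref{CH:strong}, one applies \cite[Theorem~2.4]{AGGi} from a time $t'\in(0,\tau)$ with $\norm{\nabla\mu(t')}_{L^2}^2\le C/\tau$. That theorem bounds $\nabla\mu$ in $L^\infty_tL^2_x$ and $\nabla\delt\phi$ in $L^2_{t,x}$. The remaining bounds follow from the estimate $\norm{\mu}_{H^1}+\norm{\phi}_{W^{2,6}}\le C(1+\norm{\nabla\mu}_{L^2})$ in its proof and from $\Delta\mu=\delt\phi+u\cdot\nabla\phi$.

Next, let $\rho_0,\nu_0\in[\Lambda_0^{-1},\Lambda_0]$ be constants and consider
\begin{equation}\label{Stokes0}
\rho_0\delt w-\nu_0\Delta w+\nabla\pi=G,\qquad\Div w=0.
\end{equation}
The following results are usually stated for $\rho_0=\nu_0=1$. The general case follows by rescaling and covering.

\begin{lemma}\label{L:Stokes}
Let $1<s,l<\infty$.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item \textnormal{(\cite{GS})} Let $U$ be $\Om$, $\R^3$ or $\R^3_+$, let $I$ be a bounded interval, and let $G\in L_{s,l}(U\times I)$. Then \eqref{Stokes0} has a unique solution $(w,\nabla\pi)\in W^{2,1}_{s,l}\times L_{s,l}$ with zero initial and boundary values. It satisfies
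\[
\norm{w}_{W^{2,1}_{s,l}}+\norm{\nabla\pi}_{L_{s,l}}\le C(s,l,\Lambda_0,U,|I|)\norm{G}_{L_{s,l}}.
\]
\item \textnormal{(\cite[Theorem~2.3]{SeSh}, \cite[Chapter~4]{SerBook})} Let $w\in W^{2,1}_{s,l}(\CC_a)$ and $\pi,\nabla\pi\in L_{s,l}(\CC_a)$ solve \eqref{Stokes0} with $G\in L_{m,l}(\CC_a)$, where $s\le m<\infty$. Then
\[
\norm{w}_{W^{2,1}_{m,l}(\CC_{a/2})}+\norm{\nabla\pi}_{L_{m,l}(\CC_{a/2})}
\le C(s,l,m,\Lambda_0,a)\big(\norm{G}_{L_{m,l}(\CC_a)}+\norm{(w,\nabla w,\pi)}_{L_{s,l}(\CC_a)}\big).
\]
If $\frac3m+\frac2l<2$, then $W^{2,1}_{m,l}(\CC_{a/2})\hookrightarrow L^\infty(\CC_{a/2})$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{ESS,Ser05}]\label{L:ESS}
Let $(w,\pi)$ solve \eqref{Stokes0} in $\CC_1$ with $G=-\rho_0\,w\cdot\nabla w$. Assume that $w\in L_{3,\infty}\cap W^{2,1}_{9/8,3/2}$, $\nabla w\in L^2$ and $\pi,\nabla\pi\in L_{9/8,3/2}$ on $\CC_1$. Then $w$ is bounded in $\CC_a$ for some $a>0$.
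\end{lemma}

\section{Main results}

\subsection{Weak and suitable weak solutions}

\begin{definition}\label{D:weak}
A triple $(v,\phi,\mu)$ is a \emph{weak solution} of System~\eqref{AGG} if $v\in\mathcal E$, if $(\phi,\mu)$ is the solution from Lemma~\ref{L:CH} with $u=v$, and if
\begin{equation}\label{WF}
\int_Q-\rho v\cdot\delt\psi-v\otimes(\rho v+J):\nabla\psi+2\nu Dv:D\psi
=\int_Q\mu\nabla\phi\cdot\psi+\int_\Om\rho(\phi_0)v_0\cdot\psi(0)
\end{equation}
holds for all solenoidal $\psi\in C_c^\infty(\Om\times[0,T))$.
\end{definition}

This class contains the solutions of \cite{ADG}. No energy inequality is required.

\begin{theorem}\label{T:pressure}
For every weak solution, there is a unique pressure $p$ with zero spatial mean such that
\[
v\in W^{2,1}_{5/4}(Q^\tau),\qquad p\in L^{5/4}(\tau,T;W^{1,5/4}(\Om))\qquad\text{for all }\tau\in(0,T),
\]
and
\begin{equation}\label{NC}
\rho\,\delt v+(\rho v+J)\cdot\nabla v-\Div(2\nu Dv)+\nabla p=\mu\nabla\phi\qquad\text{a.e.\ in }Q.
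\end{equation}
\end{theorem}

Since $W^{1,5/4}(\Om)\hookrightarrow L^2(\Om)$, all integrals in the next definition are finite.

\begin{definition}
A weak solution is \emph{suitable} if
\begin{equation}\label{LEI}
\begin{split}
&\int_\Om\frac12\big(\rho|v|^2\chi\big)(t)+\int_0^t\!\int_\Om2\nu|Dv|^2\chi\\
&\quad\le\int_0^t\!\int_\Om\frac12\rho|v|^2\delt\chi+\Big(\frac12|v|^2(\rho v+J)+pv-2\nu(Dv)v\Big)\cdot\nabla\chi+\chi\,\mu\nabla\phi\cdot v
\end{split}
\end{equation}
holds for a.e.\ $t\in(0,T)$ and all nonnegative $\chi\in C^\infty(\Ob\times[0,T])$ that vanish near $t=0$.
\end{definition}

\begin{theorem}\label{T:exist}
System~\eqref{AGG} has a suitable weak solution which, for $t'=0$ and a.e.\ $t'\in(0,T)$, also satisfies
\begin{equation}\label{EI}
E(v(t),\phi(t))+\int_{t'}^t\!\int_\Om2\nu|Dv|^2+|\nabla\mu|^2\le E(v(t'),\phi(t'))\qquad\text{for a.e.\ }t\in(t',T).
\end{equation}
\end{theorem}

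Both theorems are proved in Section~\ref{S:exist}.

\subsection{Partial regularity}
A point of $\Ob\times(0,T]$ is called \emph{regular} if $v$ has a H\"older continuous representative in a relative neighborhood of it. The remaining points form the relatively closed \emph{singular set} $\mathcal S$. Its projection onto the time axis is denoted by $\mathcal T$.

\begin{theorem}\label{T:CKN}
There is $\eps_*>0$, depending only on $\Lambda_0$, such that every suitable weak solution has the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item A point $z_0\in\Ob\times(0,T]$ is regular if
\[
\limsup_{r\to0}\frac1r\int_{Q_r(z_0)}|\nabla v|^2<\eps_*.
\]
\item $\mathcal P^1(\mathcal S)=0$. The set $\mathcal T$ is closed in $(0,T]$, and $\mathcal H^{1/2}(\mathcal T)=0$.
\end{enumerate}
\end{theorem}

We prove this in Section~\ref{S:CKN}.

\subsection{Regularity criteria}

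\begin{theorem}\label{T:ESS}
Let $(v,\phi,\mu)$ be a suitable weak solution and let $z_0\in\Ob\times(0,T]$. If $v\in L_{3,\infty}(Q_r(z_0))$ for some $r>0$, then $z_0$ is regular.
\end{theorem}

\begin{theorem}\label{T:LPS}
Let $(v,\phi,\mu)$ be any weak solution and let $0\le t_1<t_2\le T$. Suppose that
\[
v\in L^l(t_1,t_2;L^s(\Om)),\qquad\frac3s+\frac2l=1,\qquad3\le s\le\infty.
\]
Then $v\in H^1(t',t_2;L^2_\sigma)\cap L^2(t',t_2;H^2(\Om))$ for every $t'\in(t_1,t_2)$.
\end{theorem}

Section~\ref{S:ESS} contains the proofs of these two results.

\begin{remark}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $t\in(0,T]\setminus\mathcal T$, then $v$ is bounded on $\Om$ for times near $t$, because $\Ob$ is compact. By Theorem~\ref{T:LPS}, a suitable weak solution is therefore strong near every such time. Interior regularity alone would not give this.
\item For constant $\phi_0$, System~\eqref{AGG} reduces to the Navier--Stokes equations. Any better bound on $\mathcal S$ would thus also improve the theorem of \cite{CKN}.
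\item We neither use nor prove that $\phi$ stays away from $\pm1$. The mobility has to be constant for Lemma~\ref{L:CH}, and we make no claim for variable mobilities.
\end{enumerate}
\end{remark}

\section{A Stokes system with variable density and viscosity}\label{S:Stokes}

Let $I=(t_1,t_2)$ be bounded. In this section we consider the linear system
\begin{equation}\label{VS}
\rho\,\delt v-\Div(2\nu Dv)+\nabla p=g,\qquad\Div v=0,\qquad v|_{\partial\Om}=0,
\end{equation}
where $\rho$ and $\nu$ are given functions on $\Om\times I$ with
\begin{equation}\label{coef}
\Lambda_0^{-1}\le\rho,\nu\le\Lambda_0,\qquad\norm{\nabla(\rho,\nu)}_{L^\infty}+\norm{\delt(\rho,\nu)}_{L_{6,2}}\le\Lambda.
\end{equation}
The inequality $\norm{h}_{L^\infty}\le C\norm{h}_{L^6}^{2/3}\norm{h}_{W^{1,\infty}}^{1/3}$ shows that $\rho$ and $\nu$ are $\frac13$-H\"older continuous in time. Hence there is $r_0=r_0(\Om,\Lambda_0,\Lambda)\in(0,1)$ such that
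\begin{equation}\label{osc}
\operatorname*{osc}_{Q_r(z)}\rho+\operatorname*{osc}_{Q_r(z)}\nu+r\norm{\nabla\nu}_{L^\infty}\le r^{1/2}\qquad\text{for }r\le r_0 .
\end{equation}
We will decrease $r_0$ finitely many times without renaming it.

Given a center $z_0=(x_0,t_0)$ and exponents $s,l$, we set $[h]_r=r^{-3/s-2/l}\norm{h}_{L_{s,l}(Q_r(z_0))}$ and
\begin{gather*}
\sH(r)=r^3\big([\delt v]_r+[\nabla^2v]_r+[\nabla p]_r\big),\qquad
\sY(r)=\sH(r)+r^2[\nabla v]_r+r[v]_r,\\
\sR(r)=r^3[g]_r+r^{1/2}\sY(r).
\end{gather*}
By \emph{rescaling} we mean passing to the functions
\begin{equation}\label{scale}
(rv,\ r^2p,\ r^3g,\ \rho,\ \nu)(x_0+rx,\ t_0+r^2t).
\end{equation}
This preserves the form of \eqref{VS} and turns $\sH(r)$ and $\sY(r)$ into $\sH(1)$ and $\sY(1)$.

\begin{lemma}\label{L:decay}
Let $1<s,l<\infty$ and $1<\beta<3-\frac2l$. Let $x_0\in\Ob$, $r\le r_0$ and $(t_0-r^2,t_0)\subset I$. Suppose that $v\in W^{2,1}_{s,l}$ and $p,\nabla p\in L_{s,l}$ solve \eqref{VS} in $Q_r(z_0)$. Then, for all $\theta\in(0,1]$,
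\begin{align}
\sH(r/40)&\le C_0\big(\sR(r)+r[v]_r+r^2[\nabla v]_r+r^2[p]_r\big),\label{dec:0}\\
\sH(\theta r)&\le C_0\theta^\beta\,\sY(r)+C_0\theta^{-4}\sR(r),\label{dec:H}\\
\sY(\theta r)&\le C_0\theta\,\sY(r)+C_0\theta^{-4}\sR(r).\label{dec:Y}
\end{align}
If $\Om$ is replaced by $\R^3$ or $\R^3_+$, $x_0=0$, and $\rho,\nu$ are constant, then these estimates hold for all $r>0$ with $\sR(r)=r^3[g]_r$.
\end{lemma}

\begin{proof}
We rescale, keep the notation $\Om$ for the rescaled domain, and write $\sY=\sY(r)$ and $\sR=\sR(r)$. Let $\rho_0,\nu_0$ be the values of $\rho,\nu$ at the center.

\textbf{Step 1: Reduction to constant coefficients.}
If the center has distance at least $\frac1{20}$ from $\partial\Om$, we take $a=\frac1{20}$, the full cylinder $\CC_a$, and $\Phi=\mathrm{id}$. Otherwise, we move the origin to a nearest boundary point and rotate the coordinates. Then $\Om\cap B_2=\{x_3>h(x_1,x_2)\}\cap B_2$, where $h(0)=0$, $\nabla h(0)=0$ and $\norm{h}_{C^3}\le Cr\le r^{1/2}$. In this case we take $a=\frac34$, the half cylinder $\CC_a$, and $\Phi(y)=(y_1,y_2,y_3+h(y_1,y_2))$. In both cases, for small $r_0$,
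\[
Q_{1/40}\subset\Phi(\CC_{a/2})\qquad\text{and}\qquad\Phi(\CC_a)\subset Q_1 .
\]
Set $w=(\nabla\Phi)^{-1}(v\circ\Phi)$ and $\pi=p\circ\Phi$. Then $\Div w=(\Div v)\circ\Phi=0$, and $w$ vanishes on the flat boundary. We have $\Div(2\nu Dv)=\nu\Delta v+2(Dv)\nabla\nu$. By \eqref{osc} and the bound on $h$, the pair $(w,\pi)$ therefore solves \eqref{Stokes0} in $\CC_a$ with
\[
|G|\le C_0\Big(|g|+r^{1/2}\big(|\delt v|+|\nabla^2v|+|\nabla p|+|\nabla v|+|v|\big)\Big)\circ\Phi .
\]
Thus $\norm{G}_{L_{s,l}(\CC_a)}\le C_0\sR$, and Lemma~\ref{L:Stokes}(b) with $m=s$ gives \eqref{dec:0}.

\textbf{Step 2: Decay.}
Since $\sY(\theta r)\le\theta^{-4}\sY(r)$, we may assume that $\theta\le\frac1{40}$. Extend $G$ by zero. Let $(w_1,\pi_1)$ be the solution from Lemma~\ref{L:Stokes}(a) in $\R^3$ or $\R^3_+$ on the interval $(-1,0)$, and put $(w_2,\pi_2)=(w-w_1,\pi-\pi_1)$. Choose $m\ge s$ with $3-\frac2l-\frac3m\ge\beta$. In particular, $\frac3m+\frac2l<2$. We subtract the spatial mean from $\pi_2$ and apply Lemma~\ref{L:Stokes}(b). This yields
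\begin{gather*}
\norm{w_1}_{W^{2,1}_{s,l}(\CC_a)}+\norm{\nabla\pi_1}_{L_{s,l}(\CC_a)}\le C_0\sR,\\
\norm{w_2}_{L^\infty(\CC_{a/2})}+\norm{w_2}_{W^{2,1}_{m,l}(\CC_{a/2})}+\norm{\nabla\pi_2}_{L_{m,l}(\CC_{a/2})}\le C_0(\sY+\sR).
\end{gather*}
Transforming back, we get a splitting $(v,p)=(v_1,p_1)+(v_2,p_2)$ on $Q_{1/40}$ with the same bounds. At radius $\theta$, the first pair contributes at most $C_0\theta^{-4}\sR$ to $\sH$ and $\sY$. By H\"older's inequality in space, the second pair contributes at most
\[
C_0\theta^{3-3/s-2/l}\,\theta^{3/s-3/m}(\sY+\sR)\le C_0\theta^\beta(\sY+\sR)
\]
to $\sH$. This proves \eqref{dec:H}. Moreover, $\theta[v_2]_\theta\le C_0\theta(\sY+\sR)$, and interpolation gives $\theta^2[\nabla v_2]_\theta\le C_0(\theta[v_2]_\theta+\theta^3[\nabla^2v_2]_\theta)$. This proves \eqref{dec:Y}. In the setting of the last assertion, $\Phi=\mathrm{id}$ and $G=g$.
\end{proof}

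\begin{proposition}\label{P:MR}
Let $1<q<\infty$ and $g\in L^q(\Om\times I)$.
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item System~\eqref{VS} has a unique solution $v\in W^{2,1}_q$, $p\in L^q(I;W^{1,q})$ with $v(t_1)=0$ and $\int_\Om p=0$. It satisfies
\[
\norm{v}_{W^{2,1}_q}+\norm{\nabla p}_{L^q}\le C(q,\Om,\Lambda_0,\Lambda,|I|)\norm{g}_{L^q}.
\]
\item For $q=2$, unique solvability persists if $(b_1+b_2)\cdot\nabla v+cv$ is added to the left-hand side. Here $b_1\in L_{\infty,2}$, $c\in L_{3,2}$, and $b_2\in L_{s,l}$ with $\frac3s+\frac2l=1$ and $3<s\le\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The coefficients $\lambda(\rho,\nu)+(1-\lambda)(1,1)$, $\lambda\in[0,1]$, satisfy \eqref{coef}. By Lemma~\ref{L:Stokes}(a) and the method of continuity, it suffices to prove the a priori estimate.

(a) For $t<t_1$, extend $v,p,g$ by zero and $\rho,\nu$ by their values at $t_1$. Fix $t\in I$, let $\norm{\cdot}$ be the norm of $L^q(\Om\times(t_1,t))$, and set $X(t)=\norm{\delt v}+\norm{\nabla^2v}+\norm{\nabla p}$. Up to a null set, we cover $\Om\times(t_1,t)$ by cylinders $Q_{r/40}(z_j)$, $z_j\in\Ob\times(t_1,t]$, such that the overlap of the $Q_r(z_j)$ is bounded by an absolute constant. Summing the $q$-th powers of \eqref{dec:0} with $s=l=q$, we get
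\[
X(t)\le C_0\big(\norm{g}+r^{1/2}X(t)+r^{-2}\norm{v}+r^{-1}\norm{\nabla v}+r^{-1}\norm{p}\big).
\]
We fix $r$ so small that the second term can be absorbed.

To estimate $p$ at a fixed time, let $h\in L^{q'}(\Om)$ have zero mean, and solve $\Div(\rho^{-1}\nabla\xi)=h$ with $\partial_n\xi=0$. Since $\rho$ is Lipschitz continuous, $\norm{\nabla\xi}_{W^{1,q'}}\le C\norm{h}_{L^{q'}}$. We multiply \eqref{VS} by $\rho^{-1}\nabla\xi$. The time derivative drops out, because $\int_\Om\delt v\cdot\nabla\xi=0$. We are left with
\[
-\int_\Om ph=\int_\Om\rho^{-1}g\cdot\nabla\xi-\int_\Om2\nu Dv:\nabla(\rho^{-1}\nabla\xi)+\int_{\partial\Om}2\nu\rho^{-1}\big((Dv)n\big)\cdot\nabla\xi .
\]
The trace theorem and interpolation give $\norm{p}+\norm{\nabla v}\le C\norm{g}+\eta\norm{\nabla^2v}+C_\eta\norm{v}$ for every $\eta>0$. Hence $X(t)\le C(\norm{g}+\norm{v})$. Since $\norm{v(t)}_{L^q(\Om)}^q\le|I|^{q-1}X(t)^q$, Gronwall's lemma removes the last term.

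(b) We have $\norm{\nabla v(t)}_{L^2(\Om)}\le CX(t)$. At each time, the H\"older, Gagliardo--Nirenberg and Young inequalities give
\[
\norm{(b_1+b_2)\cdot\nabla v+cv}_{L^2}^2\le\eta\norm{v}_{H^2}^2+C_\eta\big(\norm{b_1}_{L^\infty}^2+\norm{b_2}_{L^s}^l+\norm{c}_{L^3}^2\big)\norm{\nabla v}_{L^2}^2 .
\]
The bracket is integrable in time. So (a) and Gronwall's lemma yield the a priori estimate, uniformly when the new terms are multiplied by $\lambda\in[0,1]$.
\end{proof}

We will also need the following energy identity.

\begin{lemma}\label{L:energy}
Let $b\in L^4(\Om\times I)\cap L^2(I;H^1)$ satisfy $\delt\rho+\Div b=0$. Let
\[
w\in W^{2,1}_{4/3}\cap L^4(\Om\times I)\cap L^2(I;H^1_{0,\sigma}),\qquad\pi\in L^{4/3}(I;W^{1,4/3})
\]
solve $\rho\,\delt w+b\cdot\nabla w-\Div(2\nu Dw)+\nabla\pi=h$. Then, for every $\chi\in C^\infty(\Ob\times\bar I)$, the function $\int_\Om\rho|w|^2\chi$ is absolutely continuous on $\bar I$, and
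\begin{align*}
&\frac{\mathrm d}{\mathrm dt}\int_\Om\frac12\rho|w|^2\chi+\int_\Om2\nu|Dw|^2\chi\\
&\quad=\int_\Om\frac12\rho|w|^2\delt\chi+\Big(\frac12|w|^2b+\pi w-2\nu(Dw)w\Big)\cdot\nabla\chi+\chi\,h\cdot w .
\end{align*}
\end{lemma}

\begin{proof}
Every term of the equation lies in $L^{4/3}$, so we may multiply by $\chi w\in L^4$. Mollification in time shows that $\delt|w|^2=2w\cdot\delt w$ in $L^1$. The relation between $\rho$ and $b$ then gives
\[
2(\rho\,\delt w+b\cdot\nabla w)\cdot w=\delt(\rho|w|^2)+\Div(|w|^2b).
\]
It remains to integrate by parts in space. This is allowed because $w(t)\in H^1_{0,\sigma}$ and $\pi(t)\in L^2(\Om)$ for a.e.\ $t$.
\end{proof}

\section{The pressure and existence of suitable weak solutions}\label{S:exist}

Let $(\phi,\mu)$ be as in Lemma~\ref{L:CH}, and write $f=\mu\nabla\phi$. By \eqref{CH:strong} and $W^{2,6}(\Om)\hookrightarrow W^{1,\infty}(\Om)$, the coefficients $\rho(\phi)$ and $\nu(\phi)$ satisfy \eqref{coef} on every $Q^\tau$. Moreover, $J\in L^\infty(\tau,T;L^2)\cap L^2(\tau,T;H^2)$. This space embeds into $L^4(\tau,T;H^1)$ and into $L^{10/3}(\tau,T;H^{6/5})$. Therefore
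\begin{equation}\label{Jf}
J\in L_{\infty,2}(Q^\tau)\cap L^4(Q^\tau)\cap L_{10,10/3}(Q^\tau),\qquad f\in L_{6,\infty}(Q^\tau).
\end{equation}
All of these bounds are uniform for $u$ in bounded subsets of $\mathcal E$.

\begin{proof}[Proof of Theorem~\ref{T:pressure}]
Let $I=(\tau/2,T)$ and $b=\rho v+J$. Let $\eta=\eta(t)$ be smooth, with $\eta=0$ near $(-\infty,\tau/2]$ and $\eta=1$ on $[\tau,T]$. Since $b\in L^{10/3}(\Om\times I)$,
\begin{equation}\label{gcut}
g:=\eta(f-b\cdot\nabla v)+\eta'\rho v\in L^{5/4}(\Om\times I).
\end{equation}
We use $\eta\psi$ as a test function in \eqref{WF}. By \eqref{mass} and a density argument,
\[
\int_I\!\int_\Om-\eta v\cdot\delt(\rho\psi)+2\nu D(\eta v):D\psi=\int_I\!\int_\Om g\cdot\psi
\]
for all $\psi\in C^1(\bar I;H^2\cap H^1_{0,\sigma})$ with $\psi(T)=0$. Let $(\tilde v,\tilde p)$ be the solution from Proposition~\ref{P:MR}(a) with $q=\frac54$ and right-hand side $g$. It satisfies the same identity. By \eqref{emb}, $w=\eta v-\tilde v$ belongs to $L^2(\Om\times I)$, and
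\[
\int_I\!\int_\Om w\cdot\big(\delt(\rho\psi)+\Div(2\nu D\psi)\big)=0.
\]
By density, this holds for all solenoidal $\psi\in W^{2,1}_2$ that vanish on $\partial\Om$ and at $t=T$. We reverse time and apply Proposition~\ref{P:MR}(b) with $c=-\delt\rho$. This provides such a $\psi$ for which the bracket equals $w$ up to a gradient in $L^2$. As $w(t)\in L^2_\sigma$, we conclude that $w=0$. Hence $(v,\tilde p)$ has the asserted properties on $Q^\tau$. The pressure is determined by \eqref{NC}, so it does not depend on $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:exist}]
We use a retarded drift as in \cite{CKN}. The same drift is used for the phase-field and for the momentum, so that the mass balance remains exact.

\textbf{Step 1: The approximate system.}
Let $A$ be the Stokes operator, and set $P_\eps=(1+\eps A)^{-1}$ for $\eps\in(0,1)$. This operator is a contraction on $L^2_\sigma$ and on $H^1_{0,\sigma}$, and it maps $L^2_\sigma$ into $H^2(\Om)$. Define
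\[
u_\eps(t)=0\quad\text{for }t\le\eps,\qquad u_\eps(t)=P_\eps v_\eps(t-\eps)\quad\text{for }t>\eps .
\]
Let $(\phi_\eps,\mu_\eps)$ be the solution from Lemma~\ref{L:CH} on $(-\eps,T)$ with drift $u_\eps$ and $\phi_\eps(-\eps)=\phi_0$. It determines $\rho_\eps,\nu_\eps,J_\eps,f_\eps$, which satisfy \eqref{coef} and \eqref{Jf} on all of $Q$. With $b_\eps=\rho_\eps u_\eps+J_\eps$, we require that
\begin{equation}\label{approx}
\rho_\eps\delt v_\eps+b_\eps\cdot\nabla v_\eps-\Div(2\nu_\eps Dv_\eps)+\nabla p_\eps=f_\eps,\qquad\Div v_\eps=0\qquad\text{in }Q,
\end{equation}
together with $v_\eps|_{\partial\Om}=0$, $v_\eps(0)=P_\eps v_0$ and $\int_\Om p_\eps=0$.

Suppose that $u_\eps$ is known and bounded up to time $k\eps$. Then $b_\eps\in L_{\infty,2}$ up to this time. Proposition~\ref{P:MR}(b), applied to $v_\eps-P_\eps v_0$, gives a unique $v_\eps\in W^{2,1}_2$ on $(0,k\eps)$. This in turn defines a bounded $u_\eps$ of Leray class up to time $(k+1)\eps$. After finitely many steps we reach $T$.

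\textbf{Step 2: Uniform estimates.}
We have $\delt\rho_\eps+\Div b_\eps=0$, so Lemma~\ref{L:energy} applies to \eqref{approx}. Taking $\chi=1$ and adding \eqref{CH:energy}, we obtain
\begin{equation}\label{EIeps}
\Big[E(v_\eps,\phi_\eps)\Big]_{t'}^{t}+\int_{t'}^t\!\int_\Om2\nu_\eps|Dv_\eps|^2+|\nabla\mu_\eps|^2
=\int_{t'}^t\!\int_\Om\phi_\eps(u_\eps-v_\eps)\cdot\nabla\mu_\eps .
\end{equation}
For $t'=0$, the right-hand side is at most $\int_0^t\int_\Om\frac12|\nabla\mu_\eps|^2+2|v_\eps|^2$. The function $\phi_\eps(0)$ is the value at time $\eps$ of the solution without drift, so $\phi_\eps(0)\to\phi_0$ in $H^1(\Om)$. By the inequalities of Gronwall and Korn, $v_\eps$ is bounded in $\mathcal E$, and hence so is $u_\eps$.

Consequently, \eqref{CH:weak} holds uniformly in $\eps$, as do \eqref{coef} and \eqref{Jf} on each $Q^\tau$. We apply Proposition~\ref{P:MR}(a) to $\eta v_\eps$, with a right-hand side as in \eqref{gcut}. This gives
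\[
\norm{v_\eps}_{W^{2,1}_{5/4}(Q^\tau)}+\norm{p_\eps}_{L^{5/4}(\tau,T;W^{1,5/4})}\le C(\tau).
\]

\textbf{Step 3: Passage to the limit.}
We pass to a subsequence along which all these quantities converge weakly or weakly-$*$. By Rellich's theorem, $v_\eps\to v$ in $L^1(Q^\tau)$ for all $\tau$. The bound in $\mathcal E$ improves this to convergence in $L^3(Q)$ and in $L_{2,5}(Q)$. Then $u_\eps\to v$ in $L^2(Q)$, and hence in $L^3(Q)$.

By the Aubin--Lions lemma, $\phi_\eps\to\phi$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$ and a.e. The functions $\Psi'(\phi_\eps)=\mu_\eps+\Delta\phi_\eps$ are bounded in $L^2(Q)$. So $|\phi|<1$ a.e.\ by Fatou's lemma, and their weak limit is $\Psi'(\phi)$. Thus $(\phi,\mu)$ is the solution from Lemma~\ref{L:CH} with $u=v$. The coefficients $\rho_\eps,\nu_\eps$ converge boundedly a.e. Hence the conservative form of \eqref{approx} converges to \eqref{WF}. Equation \eqref{approx} itself converges to \eqref{NC}, so the limit of $p_\eps$ is the pressure of Theorem~\ref{T:pressure}.

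We may assume that $(v_\eps(t),\phi_\eps(t))\to(v(t),\phi(t))$ in $L^2\times H^1$ for a.e.\ $t$. Integrate the identity of Lemma~\ref{L:energy} over $(0,t)$, with $\chi$ as in \eqref{LEI}. On the support of $\chi$, we have $b_\eps\rightharpoonup\rho v+J$ in $L^3$, $p_\eps\rightharpoonup p$ in $L_{2,5/4}$, and $(\nu_\eps Dv_\eps,f_\eps)\rightharpoonup(\nu Dv,f)$ in $L^2$. Each of these is paired with a strongly convergent factor, so the right-hand side converges. The dissipation is weakly lower semicontinuous, and \eqref{LEI} follows. Finally, the right-hand side of \eqref{EIeps} tends to zero, which gives \eqref{EI}.
\end{proof}

\section{Partial regularity}\label{S:CKN}

We fix a suitable weak solution and $\tau\in(0,T/2)$. Let $\Lambda$ be the constant in \eqref{coef} on $Q^\tau$. We consider centers in $\Ob\times[2\tau,T]$ and radii $r\le r_0\le\sqrt\tau$. The pair $(v,p)$ solves \eqref{VS} with
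\[
g=f-(\rho v+J)\cdot\nabla v .
\]
We use $\sH$, $\sY$ and $\sR$ with $s=l=\frac54$, and we take $\beta=\frac65$ in Lemma~\ref{L:decay}. We also need
\begin{gather*}
\sB(r)=r^{-1/2}\norm{\nabla v}_{L^2(Q_r)},\qquad
\sA(r)=r^{-1/2}\norm{v}_{L_{2,\infty}(Q_r)}+\sB(r),\\
\sN(r)=r^{-2/3}\norm{v}_{L^3(Q_r)},\qquad\delta(r)=\sB(r)+r^{1/12}.
\end{gather*}
By the Sobolev inequality,
\begin{equation}\label{NA}
\sN(r)+r^{-1/2}\norm{v}_{L^{10/3}(Q_r)}+r^{-1/2}\norm{v}_{L_{6,2}(Q_r)}\le C_0\sA(r).
\end{equation}
Under \eqref{scale}, the flux $J$ is rescaled like $v$, and $f$ like $g$. From \eqref{Jf} and H\"older's inequality, we get $\norm{J}_{L^{10/3}(Q_r)}\le Cr^{3/5}$ and $\norm{f}_{L_{2,\infty}(Q_r)}\le Cr$. Moreover, $\sA(r)\le Cr^{-1/2}$. After decreasing $r_0$, depending on the solution and on $\tau$, we thus have
\begin{equation}\label{small}
r^{-1/2}\norm{J}_{L^{10/3}(Q_r)}\le r^{1/12},\qquad
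r^{3/2}\norm{f}_{L_{2,\infty}(Q_r)}\le r^2,\qquad
\Lambda r\sA(r)\le r^{1/12}.
\end{equation}
The first two left-hand sides are the norms of the rescaled $J$ and $f$ on $Q_1$. H\"older's inequality now gives
\begin{equation}\label{gest}
r^3[g]_r\le C_0\big(r^{-1/2}\norm{v}_{L^{10/3}(Q_r)}+r^{1/12}\big)\sB(r)+C_0r^2\le C_0\big(\delta(r)\sA(r)+r^2\big).
\end{equation}

\begin{lemma}\label{L:Cacc}
Let $r\le r_0$ and $K=\norm{v}_{L_{3,\infty}(Q_r)}\in[0,\infty]$. Then
\begin{align}
\sA(r/2)^2&\le C_0\big(\sY(r)^2+r^4+\delta(r)\sA(r)^2\big),\label{C1}\\
\sA(r/2)^2&\le C_0\big(\sY(r)^2+r^4+\sN(r)^2+\sN(r)^3\big),\label{C2}\\
\sA(r/2)^2&\le C_0(1+K)^3\big(1+\sY(r)\big).\label{C3}
\end{align}
\end{lemma}

\begin{proof}
We rescale, omit the argument $r$, and extend $v$ by zero to $B_1$. Let $\zeta$ be a cut-off function that equals one on $B_{1/2}\times[-\frac14,0]$ and vanishes near the parabolic boundary of $B_1\times(-1,0)$. We use $\chi=\zeta^2$ in \eqref{LEI} and set $m=\norm{\zeta v}_{L_{2,\infty}(Q_1)}$.

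Since $\int v\cdot\nabla\chi\,\mathrm dx=0$, we may subtract from $p$ its mean over $\Om_1$. The Sobolev--Poincar\'e inequality then gives $\norm{p}_{L_{2,1}(Q_1)}\le C_0\sH$. With \eqref{small}, the terms containing $p$ and $f$ are at most $C_0(\sY+r^2)m$. We absorb the viscous flux by Young's inequality and apply Korn's inequality to $\zeta v(t)\in H^1_0(B_1)$. The result is
\begin{equation}\label{C0}
m^2+\norm{\nabla(\zeta v)}_{L^2(Q_1)}^2\le C_0\big(\norm{v}_{L^2(Q_1)}^2+(\sY+r^2)m+\mathcal F\big),
\end{equation}
where
\[
\mathcal F=\int_{-1}^0\Big|\int_{\Om_1}|v|^2(\rho v+J)\cdot\nabla\chi\,\mathrm dx\Big|\,\mathrm dt\le C_0(\sN^3+\sN^2).
\]
Since $\norm{v}_{L^2(Q_1)}+m+\sN\le C_0K$, we obtain \eqref{C3}. By \eqref{emb}, we also have $\norm{v}_{L^2(Q_1)}\le C_0\sY$. Absorbing $m$ in \eqref{C0}, we get $\sA(r/2)^2\le C_0(\sY^2+r^4+\mathcal F)$, which gives \eqref{C2}.

For \eqref{C1}, it remains to show that $\mathcal F\le C_0\delta\sA^2$. By \eqref{NA} and \eqref{small}, the part containing $J$ is at most $C_0r^{1/12}\sA^2$. Replacing $\rho(x,t)$ by $\rho(0,t)$ produces an error of at most $C_0\Lambda r\sA^3\le C_0r^{1/12}\sA^2$. Let $\bar v(t)$ be the mean of $v(t)$ over $B_1$. Since $\int_{B_1}\nabla\chi\,\mathrm dx=0$,
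\[
\Big|\int_{B_1}|v|^2v\cdot\nabla\chi\Big|
\le C_0\int_{B_1}(|v|^2+|\bar v|^2)|v-\bar v|
\le C_0\norm{v}_{L^2(B_1)}\norm{v}_{L^3(B_1)}\norm{\nabla v}_{L^2(B_1)} .
\]
The time integral of the right-hand side is at most $C_0\sA^2\sB$.
\end{proof}

From now on, let $\gamma=0.999$.

\begin{lemma}\label{L:iter}
There are $\vartheta\in(0,\frac12)$, $\eps_0>0$ and $C_1>0$, depending only on $\Lambda_0$, with the following property. Let $\sZ=\sY+\vartheta^2\sA$, and let $r_0$ be small enough. If $r\le r_0$ and $\sB(r)\le\eps_0$, then
\begin{equation}\label{iter}
\sZ(\vartheta r)\le\tfrac12\vartheta^\gamma\,\sZ(r)+C_1r^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\delta=\delta(r)\le1$. By \eqref{dec:Y}, \eqref{gest} and $r^{1/2}\le\delta$,
\[
\sY(\vartheta r)\le C_0\vartheta\,\sY(r)+C_0\vartheta^{-4}\big(\delta\,\sY(r)+\delta\sA(r)+r^2\big).
\]
By \eqref{C1},
\[
\vartheta^2\sA(\vartheta r)\le\vartheta^{3/2}\sA(r/2)\le C_0\vartheta^{3/2}\big(\sY(r)+r^2+\delta^{1/2}\sA(r)\big).
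\]
Adding these inequalities, we find
\[
\sZ(\vartheta r)\le C_0\big(\vartheta+\vartheta^{-6}\delta^{1/2}\big)\sZ(r)+C_0\vartheta^{-4}r^2 .
\]
We first choose $\vartheta$ with $4C_0\vartheta\le\vartheta^\gamma$. Then we choose $\eps_0$ and $r_0$ with $\eps_0+r_0^{1/12}\le\vartheta^{14}$.
\end{proof}

\begin{proposition}\label{P:eps}
There is $\eps_1>0$, depending only on $\Lambda_0$, such that the following holds if $r_0$ is small enough. If $z_0\in\Ob\times(2\tau,T]$ and $\sY(r)+\sN(r)<\eps_1$ at $z_0$ for some $r\le r_0$, then $z_0$ is regular.
\end{proposition}

\begin{proof}
For fixed $r$, the quantities $\sY(r)$ and $\sN(r)$ depend continuously on the center. So the hypothesis holds for all centers in a relative neighborhood $\mathcal U$ of $z_0$. The following estimates are uniform in $\mathcal U$.

\textbf{Step 1: Almost linear decay.}
We choose $\eps_1$ and $r_0$ so small that \eqref{C2} gives $\sZ(r/2)\le C_0(\eps_1+r_0^2)\le\vartheta^2\eps_0$, and that $C_1r_0^2\le\frac12\vartheta^{2+\gamma}\eps_0$. Let $r_k=\vartheta^kr/2$. We claim that
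\[
\sZ(r_k)\le\vartheta^{2+k\gamma}\eps_0\qquad\text{for all }k\ge0 .
\]
Indeed, if this holds for some $k$, then $\sB(r_k)\le\vartheta^{-2}\sZ(r_k)\le\eps_0$, and \eqref{iter} gives it for $k+1$. Hence $\sY(\sigma)+\sA(\sigma)\le C\sigma^\gamma$ for all $\sigma\le r/2$.

\textbf{Step 2: Superlinear decay of the highest derivatives.}
Step~1 and \eqref{gest} give $\sR(\sigma)\le C\sigma^{\gamma+1/12}$. We apply \eqref{dec:H} at radius $\sigma$ with $\theta=\sigma^{0.01}$ and obtain
\[
\sH(\sigma^{1.01})\le C\big(\sigma^{0.012}+\sigma^{1/12-0.04}\big)\sigma^{\gamma}\le C\sigma^{1.011}.
\]
Thus $\sH(\sigma)\le C\sigma^{1+\alpha}$ for $\sigma\le r/2$, where $\alpha=1/1010$.

\textbf{Step 3: H\"older continuity.}
By the parabolic Poincar\'e inequality, there are affine functions $\ell_\sigma$ of $x$ alone with
\[
[v-\ell_\sigma]_\sigma\le C_0\sigma^2\big([\delt v]_\sigma+[\nabla^2v]_\sigma\big)\le C\sigma^\alpha .
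\]
Comparing consecutive radii, we get $|\nabla\ell_\sigma-\nabla\ell_{\sigma/2}|\le C\sigma^{\alpha-1}$. Summation yields $|\nabla\ell_\sigma|\le C\sigma^{\alpha-1}$. The mean oscillation of $v$ over $Q_\sigma(z)$ is therefore at most $C\sigma^\alpha$ for all $z\in\mathcal U$ and $\sigma\le r/2$. The parabolic version of Campanato's theorem \cite{DaP} shows that $v$ is H\"older continuous near $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:CKN}]
(a) Let $\eps_*=\eps_0^2$ and $2\tau<t_0$. The hypothesis gives $\sB(r)\le\eps_0$ for all small $r$. Iterating \eqref{iter}, we find that $\sZ(\vartheta^kr)\to0$ as $k\to\infty$. By \eqref{NA} and Proposition~\ref{P:eps}, the point $z_0$ is regular.

(b) Let $d>0$. By (a), each $z\in\mathcal S$ admits a radius $r<d$ with $Q_r(z)\subset Q$ and $\int_{Q_r(z)}|\nabla v|^2>\frac12\eps_*r$. Vitali's covering lemma selects disjoint parabolic balls, with such centers $z_j$ and radii $r_j$, whose fivefold enlargements cover $\mathcal S$. With $V_d=\bigcup_jQ_{r_j}(z_j)$, we have
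\[
\sum_jr_j\le\frac2{\eps_*}\int_{V_d}|\nabla v|^2,\qquad|V_d|\le Cd^4\sum_jr_j\le Cd^4 .
\]
Hence $\sum_jr_j\to0$ as $d\to0$, which means that $\mathcal P^1(\mathcal S)=0$. The projections of the enlarged balls are intervals of length $50r_j^2$, so $\mathcal H^{1/2}(\mathcal T)=0$. Finally, $\mathcal T$ is closed in $(0,T]$ because $\Ob$ is compact.
\end{proof}

\section{The endpoint criterion}\label{S:ESS}

The blow-up argument below follows the strategy of \cite{ESS,Ser05,MS}. The limit solves the Navier--Stokes equations with constant coefficients. A priori, its pressure has too little integrability in time for Lemma~\ref{L:ESS}. We recover the missing integrability from the bounds at large scales.

\begin{proof}[Proof of Theorem~\ref{T:ESS}]
We use the notation of Section~\ref{S:CKN} with center $z_0$ and $2\tau<t_0$. We may assume that $K=\norm{v}_{L_{3,\infty}(Q_{r_0})}$ is finite. Constants denoted by $C$ may depend on $K$.

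\textbf{Step 1: Scale-invariant bounds.}
Interpolation between $L_{3,\infty}$ and $L_{6,2}$ gives $r^{-1/2}\norm{v}_{L^{10/3}(Q_r)}\le C_0K^{4/5}\sA(r)^{1/5}$. By \eqref{gest}, $r^3[g]_r\le C(1+\sA(r))^{6/5}$. We insert this into \eqref{dec:Y} at radius $r/2$ and use \eqref{C3}. This yields
\[
\sY(\theta r/2)\le C_0\big(\theta+\theta^{-4}r^{1/2}\big)\sY(r)+C\theta^{-4}\big(1+\sY(r)\big)^{3/5}.
\]
For a small fixed $\theta$ and all small $r$, Young's inequality gives $\sY(\theta r/2)\le\frac12\sY(r)+C$. By iteration and \eqref{C3},
\begin{equation}\label{typeI}
M:=\sup_{r\le r_0}\big(\sY(r)+\sA(r)\big)<\infty .
\end{equation}

\textbf{Step 2: The blow-up limit.}
Let $r_k\to0$, and let $(v_k,p_k)$ be the functions \eqref{scale} with $r=r_k$. If $x_0\in\Om$, set $U=\R^3$ and $\Phi_k=\mathrm{id}$. If $x_0\in\partial\Om$, set $U=\R^3_+$ and let $\Phi_k$ be the flattening maps from the proof of Lemma~\ref{L:decay}. They converge to the identity in $C^3$ on bounded sets. Put $(w_k,\pi_k)=(v_k,p_k)\circ\Phi_k$, and subtract from $\pi_k$ its mean over $U\cap B_1$.

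By \eqref{typeI}, a subsequence converges on every $\CC_R$ to a pair $(w,\pi)$ in the following sense: $w_k\rightharpoonup w$ in $W^{2,1}_{5/4}$, $\nabla w_k\rightharpoonup\nabla w$ in $L^2$, and $(\pi_k,\nabla\pi_k)\rightharpoonup(\pi,\nabla\pi)$ in $L^{5/4}$. Rellich's theorem and the bound in $L^{10/3}$ give
\begin{equation}\label{strong}
w_k\to w\qquad\text{in }L^3(\CC_R).
\end{equation}
By \eqref{osc}, the rescaled coefficients converge locally uniformly to $\rho_0=\rho(z_0)$ and $\nu_0=\nu(z_0)$, and the gradient of the rescaled viscosity tends to zero. By \eqref{small}, the rescaled $J$ and $f$ tend to zero in $L^{10/3}(\CC_R)$ and $L^2(\CC_R)$, respectively.

Thus $(w,\pi)$ solves \eqref{Stokes0} in $U\times(-\infty,0)$ with $G=-\rho_0\,w\cdot\nabla w$ and $w|_{\partial U}=0$. By lower semicontinuity, $\norm{w}_{L_{3,\infty}}\le K$, and $(w,\pi)$ satisfies $\sY(R)+\sA(R)\le M$ for all $R>0$.

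\textbf{Step 3: Time integrability of the limit.}
For $\eps\in(0,1)$, let $h^\eps(t)=\eps^{-1}\int_{t-\eps}^th$. Then $(w^\eps,\pi^\eps)$ solves \eqref{Stokes0} with right-hand side $G^\eps$. Let $\widetilde\sY_\eps$ and $\widetilde\sR_\eps$ be the quantities from the last assertion of Lemma~\ref{L:decay} for this solution, with $(s,l)=(\frac98,\frac32)$.

We use H\"older's inequality in space and Young's convolution inequality in time, noting that $\frac45-\frac23=\frac2{15}$. For $R\ge1$, they give
\[
\widetilde\sY_\eps(R)\le C_0\big(R^2/\eps\big)^{2/15}M .
\]
Since $\norm{w\cdot\nabla w}_{L_{6/5,2}}\le\norm{w}_{L_{3,\infty}}\norm{\nabla w}_{L^2}$, we also have $\widetilde\sR_\eps(R)\le C_0KM$ for $R\ge1$. Fix $\theta\in(0,1)$ such that $C_0\theta\le\theta^{1/2}$ in \eqref{dec:Y}. Iterating this estimate from $R=\theta^{-j}$ down to $R=1$, we obtain
\[
\widetilde\sY_\eps(1)\le\theta^{j/2}\,\widetilde\sY_\eps(\theta^{-j})+C_0KM
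\le C_0\eps^{-2/15}\theta^{j(1/2-4/15)}M+C_0KM .
\]
We let $j\to\infty$ and then $\eps\to0$. It follows that $w\in W^{2,1}_{9/8,3/2}(\CC_1)$ and $\pi,\nabla\pi\in L_{9/8,3/2}(\CC_1)$. By Lemma~\ref{L:ESS}, $w$ is bounded in some $\CC_a$ with $a\le1$.

\textbf{Step 4: Conclusion.}
By \eqref{strong}, the original solution satisfies $\limsup_k\sN(\sigma r_k)\le C\sigma$ for all $\sigma\le a/2$. Interpolation and \eqref{typeI} give $r^{-1/4}\norm{v}_{L^4(Q_r)}\le C_0(KM)^{1/2}$, and hence
\[
r^{-1/2}\norm{v}_{L^{10/3}(Q_r)}\le\sN(r)^{3/5}\big(r^{-1/4}\norm{v}_{L^4(Q_r)}\big)^{2/5}\le C\sN(r)^{3/5}.
\]
From \eqref{dec:Y}, \eqref{gest} and \eqref{typeI}, we now infer that
\[
\limsup_{k\to\infty}\big(\sY(\theta\sigma r_k)+\sN(\theta\sigma r_k)\big)\le C\theta+C\theta^{-4}\sigma^{3/5}
\]
for all $\theta\in(0,1]$ and $\sigma\le a/2$. Choosing first $\theta$ and then $\sigma$, we make the right-hand side smaller than $\eps_1$. Proposition~\ref{P:eps} completes the proof.
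\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:LPS}]
The arguments below, and those of Theorem~\ref{T:ESS}, are local in time and do not use the initial condition. We may therefore assume that $(t_1,t_2)=(0,T)$.

Define $s_*$ and $l_*$ by $\frac1s+\frac1{s_*}=\frac1l+\frac1{l_*}=\frac12$. Then $\frac3{s_*}+\frac2{l_*}=\frac32$ and $2\le s_*\le6$, so $\mathcal E\hookrightarrow L_{s_*,l_*}(Q)$. By H\"older's inequality, $v\in L^4(Q)$. With \eqref{Jf}, we get $b=\rho v+J\in L^4(Q^\tau)$ for all $\tau$, so the function \eqref{gcut} lies in $L^{4/3}$. Existence for $q=\frac43$ and uniqueness for $q=\frac54$ in Proposition~\ref{P:MR}(a) yield
\[
v\in W^{2,1}_{4/3}(Q^\tau),\qquad p\in L^{4/3}(\tau,T;W^{1,4/3}).
\]
By Lemma~\ref{L:energy}, the solution is suitable.

If $s=3$, Theorem~\ref{T:ESS} shows that every point of $\Ob\times(0,T]$ is regular. Then $v$ is bounded on each $Q^\tau$. So in all cases we may assume that $v\in L_{s,l}(Q^{\tau/2})$ with $\frac3s+\frac2l=1$ and $s>3$.

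Let $\eta$ be the cut-off function in \eqref{gcut}. We apply Proposition~\ref{P:MR}(b) with $b_1=J$, $b_2=\rho v$ and $c=0$. It gives a solution $\tilde v\in W^{2,1}_2(Q^{\tau/2})$ of
\[
\rho\,\delt\tilde v+b\cdot\nabla\tilde v-\Div(2\nu D\tilde v)+\nabla\tilde p=\eta f+\eta'\rho v,\qquad\tilde v(\tau/2)=0 .
\]
The field $\eta v$ solves the same problem. Lemma~\ref{L:energy}, with $w=\eta v-\tilde v$, $h=0$ and $\chi=1$, shows that $\eta v=\tilde v$. Hence $v\in W^{2,1}_2(Q^\tau)$ for every $\tau\in(0,T)$.
\end{proof}

\end{document}
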